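# α-Rosen continued fractions for all α: natural extensions and entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dajani, Kraaikamp and Steiner constructed the natural extension of the α-Rosen continued fraction map for $1/2\le\alpha\le1/\lambda$. We construct it for every $0<\alpha\le1/\lambda$ and every index $q\ge3$ by a single formula, and show that it is weakly Bernoulli. We determine exactly where the entropy is maximal, and prove that the endpoint orbits match for almost every α. We also show that the entropy is locally absolutely continuous in α, with optimal modulus of continuity $t\log(1/t)$, and find two terms of its asymptotics as $\alpha\to0$. The last two results improve on what is known even for Nakada's α-continued fractions.

## 1. Introduction

Fix an integer $q\ge3$, and put $\theta=\pi/q$ and $\lambda=2\cos\theta$. For $0<\alpha\le1/\lambda$ write
$$r=\lambda\alpha\in(0,1],\qquad \ell=r-\lambda,\qquad I=[\ell,r).$$
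For $x\neq0$ let $d(x)$ be the integer with $1/|x|-d(x)\lambda\in I$, and set
$$Tx=\frac1{|x|}-d(x)\lambda,\qquad \mathcal T(x,y)=\Big(Tx,\ \frac1{d(x)\lambda+\operatorname{sgn}(x)\,y}\Big).$$
The restriction of $T$ to $I$, with $T0=0$, is the *α-Rosen map* of [DKS]. We also use these formulas for $x$ outside $I$. On $I$ we have $d\ge1$, because $r\le1$ and $r(\lambda-r)<1$. For $\alpha>1/\lambda$ the digit $0$ would occur.

The map $\mathcal T$ locally preserves
$$d\mu=\frac{dx\,dy}{(1+xy)^2}.$$
Let $h(\alpha)$ be the entropy of $T$ for its absolutely continuous invariant probability measure. Put
$$\omega=1\quad(q\text{ even}),\qquad \omega=\tfrac12\big(\lambda-2+\sqrt{\lambda^2-4\lambda+8}\big)\quad(q\text{ odd}).$$

### Previous results

**The case $q\ge4$.** Burton, Kraaikamp and Schmidt [BKS] found the natural extension for $\alpha=1/2$. Nakada [N2] showed that in this case the entropy times the measure of the domain is $(q-2)\pi^2/(2q)$. The main theorem of [DKS] gives the natural extension, and the weak Bernoulli property, for $\alpha\in[1/2,1/\lambda]$.

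The best result we know of is due to Kraaikamp, Schmidt and Smeets [KSSm]. They extend the construction down to
$$\alpha_0=\frac{\lambda^2-4+\sqrt{(4-\lambda^2)^2+4\lambda^2}}{2\lambda^2}\ \ (q\text{ even}),\qquad \alpha_0=\frac{\lambda-2+\sqrt{2\lambda^2-4\lambda+4}}{\lambda^2}\ \ (q\text{ odd}),$$
where the domain becomes disconnected. They also prove that $h$ is constant on $[\alpha_0,\omega/\lambda]$. As $q\to\infty$, the known range $[\alpha_0,1/\lambda]$ shrinks to the point $1/2$.

**The case $q=3$.** These are Nakada's α-continued fractions [N1], and much more is known.

- Kraaikamp, Schmidt and Steiner [KSSt] constructed the natural extension for all α. They proved that entropy times measure is $\pi^2/6$, and that $h$ is constant on $[1-\omega,\omega]$. Nakada [N3] completed the proof that $h$ is smaller elsewhere.
- Nakada and Natsui [NN] related the monotonicity of $h$ to the matching of the orbits of $\ell$ and $r$, and estimated the order of decay of $h$ at $0$. Matching holds for almost every α [CT, KSSt].
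- Tiozzo [Ti] proved that $h$ is locally Hölder continuous of every exponent less than $1/2$.

**A related family.** The orientation-preserving maps $x\mapsto-1/x \bmod\lambda$ are treated in [CIT] for $q=3$, and by Schmidt [S] for all $q$. Their entropy is unimodal, with an explicit central plateau at the same height as ours. By Theorem 3 below, the entropy of the α-Rosen maps is not unimodal.

### The domain

Let $B_j=\sin(j\theta)/\sin\theta$ and $u_j(x)=B_{j+1}x+B_j$. Put $z_j=B_j/B_{j+1}$, so that
$$0=z_0<z_1<\dots<z_{q-1}=\infty,\qquad z_1=1/\lambda,\qquad z_{q-2}=\lambda .$$
For $0\le j\le q-2$, the Möbius map $A_j=u_j/u_{j+1}$ sends $(0,\infty)$ increasingly onto $(z_j,z_{j+1})$. For $x\in(z_j,z_{j+1})$ define
$$j(x)=j,\qquad Fx=A_j^{-1}x,\qquad \mathcal F(x,y)=(A_j^{-1}x,\ A_{q-2-j}\,y).$$
Thus $F$ is the Farey map of the Hecke group (compare [Ta]), and $\mathcal F$ is a bijection of $\Sigma=(0,\infty)^2$ modulo null sets. Neither map depends on α.

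Write $\mathcal F^n\xi=(x_n,y_n)$, and define
$$Z=Z_r=\{\xi\in\Sigma:\ \text{the first of }x_0,x_{-1},x_{-2},\dots\text{ lying outside }[r,1/r]\text{ is less than }r\}.$$
For $1\le i\le q-1$ put
$$c_i=A_{i-1}(1/r),\qquad V_ix=\frac1{A_{i-1}^{-1}x}=\frac{B_i-B_{i+1}x}{B_ix-B_{i-1}},\qquad \widehat V_i(x,y)=\big(V_ix,\ A_{i-1}(1/y)\big).$$
Our domain is
$$\boxed{\ \Omega_\alpha=\bigcup_{i=1}^{q-2}\widehat V_i\big(Z_r\cap\{x>c_i\}\big).\ }\tag{1}$$

### Results

All five theorems hold for every $q\ge3$.

**Theorem 1.** *Let $0<\alpha\le1/\lambda$. Then $0<\mu(\Omega_\alpha)<\infty$, and $\mathcal T$ is a μ-preserving bijection of $\Omega_\alpha$ modulo null sets. The normalized projection ν of $\mu|_{\Omega_\alpha}$ is the unique absolutely continuous invariant probability measure of $T$. The system $(\Omega_\alpha,\mathcal T)$ is the natural extension of $(I,T,\nu)$, and it is weakly Bernoulli. Moreover,*
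$$h(\alpha)\,\mu(\Omega_\alpha)=\frac{(q-2)\pi^2}{2q}.$$

**Theorem 2.** *We have $h(\alpha)\le h(1/2)$, with equality if and only if*
$$1-\omega/\lambda\le\alpha\le\omega/\lambda .$$
*These are exactly the parameters whose natural extension is isomorphic to that of the Rosen map.*

For $q=4$ this interval starts at $0.292\ldots$, whereas $\alpha_0=0.366\ldots$.

**Theorem 3.** *There is an open set of parameters of full measure, on each component of which $T^k(r)=T^{k'}(\ell)$ with fixed $k,k'$. On such a component, $h$ is strictly increasing if $k<k'$, constant if $k=k'$, and strictly decreasing if $k>k'$. All three cases occur in every neighbourhood of $\alpha=0$.*

**Theorem 4.** *For each $\epsilon>0$, the function $h$ is absolutely continuous on $[\epsilon,1/\lambda]$, and there*
$$|h(\alpha)-h(\alpha')|\le C_{q,\epsilon}\,|\alpha-\alpha'|\log\frac2{|\alpha-\alpha'|}.$$
*This modulus is optimal. The reverse inequality holds, with another positive constant, for a sequence of pairs $\alpha\neq\alpha'$ in $[\frac1{4\lambda^2},\frac1{3\lambda^2}]$ with $|\alpha-\alpha'|\to0$.*

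**Theorem 5.** *As $\alpha\to0$,*
$$\frac{\pi^2}{q\,h(\alpha)}=\log\frac1{\lambda\alpha}-1+O\Big(\alpha\log\frac1\alpha\Big).$$

For $q\ge4$, Theorems 1–3 are new on the whole range $0<\alpha<\alpha_0$. For $q=3$ they give short proofs of known results. To our knowledge, Theorems 4 and 5 are new for every $q$, including $q=3$.

Two ideas have precedents for $q=3$. Dajani, Kraaikamp and Sanderson [DKSa] obtain Nakada's maps by inducing the natural extension of the Farey tent map on a region defined through backward orbits. Nakada [N3] compares entropies by means of shortest paths in the Farey graph. Such paths were studied for Hecke groups by Short and Walker [SW].

**Conventions.** Statements about planar sets are understood modulo null sets. A function of $x$ is also regarded as a function of $(x,y)$. We write $\Omega=\Omega_\alpha$ and $M(r)=\mu(\Omega_\alpha)$.

## 2. The Farey map and the set Z

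A real Möbius map γ acts on the plane by
$$\widehat\gamma(x,y)=\big(\gamma x,\,-1/\gamma(-1/y)\big).$$
This is a group action preserving μ, since with $w=-1/y$ it is the diagonal action and $d\mu=dx\,dw/(x-w)^2$. The branches of $\mathcal T$ are the lifts of the branches of $T$. The lift of $x\mapsto1/x$ is $\iota(x,y)=(1/x,1/y)$.

We have $B_{j+1}=\lambda B_j-B_{j-1}$, $B_{q-j}=B_j$ and $B_{j+1}^2-B_jB_{j+2}=1$. Hence each $A_j$ has non-negative coefficients and determinant $1$, and
$$A_0x=\frac{x}{\lambda x+1},\quad A_{q-2}x=x+\lambda,\quad \frac1{A_j(1/x)}=A_{q-2-j}x,\quad A_j^{-1}(-x)=-A_jx .$$
It follows that $\widehat V_i$ is the lift of $V_i$, and that the branches of $\mathcal F$ are the lifts of those of $F$. So $\mathcal F$ preserves μ. It also commutes with ι, and $j(1/x)=q-2-j(x)$. The projection of $\mu|_\Sigma$ is the $F$-invariant measure $dx/x$. We put
$$\delta(x)=j(x)-j(1/x)=2j(x)-(q-2).$$

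The *cylinder* $[j_1\dots j_n]$ is the interval $A_{j_1}\cdots A_{j_n}(0,\infty)$. Cylinders of a given length are ordered lexicographically.

**Lemma 6.** *For $0<a\le1$ let $K_n(a)=\{x: F^kx\in[a,1/a]\text{ for }0\le k\le n\}$. There are $C$ and $\kappa<1$, depending on $a$ and $q$, such that $\int_{K_n(a)}dx/x\le C\kappa^n$.*

*Proof.* Choose an integer $L$ with $\eta=1/(L\lambda)<a$. The first and last cylinders of length $L$ are $(0,\eta)$ and $(1/\eta,\infty)$. So, up to finitely many points,
$$S_k=\{x:F^{iL}x\in(\eta,1/\eta)\text{ for }0\le i<k\}$$
is a union of cylinders of length $kL$.

Parametrize such a cylinder by its inverse branch $x=A(t)$, $t>0$. Here $A=l_1/l_2$ has determinant $1$, and $l_1,l_2$ are linear with non-negative coefficients. Thus $dx/x=dt/(l_1l_2)$ has non-increasing density in $t$. Therefore $(0,\eta)$ carries at least the fraction $\eta^2$ of the mass of $(0,1/\eta)$. Summing over cylinders gives
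$$\int_{S_{k+1}}\frac{dx}x\le(1-\eta^2)\int_{S_k}\frac{dx}x .$$
Since $S_1$ has finite mass and $K_{kL}(a)\subset S_{k+1}$, the lemma follows. ∎

**Lemma 7.** *Let $L$ be an integer with $L\lambda\ge 1/r$.*

1. *$\Sigma$ is the disjoint union of $Z$ and $\iota Z$.*
2. *A point $\xi=(x,y)$ lies in $Z$ if $x<r$, and does not if $x>1/r$. If $r\le x\le1/r$, then $\xi\in Z$ if and only if $\mathcal F^{-1}\xi\in Z$.*
3. *$Z\supset(0,1/r)\times(L\lambda,\infty)$.*

*Proof.* By invariance of μ, the set where $x_0,\dots,x_{-n}$ all lie in $[r,1/r]$ has measure $\int_{K_n(r)}dx/x$, which tends to $0$. So almost every backward orbit leaves $[r,1/r]$. The involution ι exchanges the two ways of leaving, which proves part 1.

Part 2 restates the definition.

If $y>L\lambda$, then $\mathcal F^{-k}(x,y)=(A_0^kx,\,y-k\lambda)$ for $0\le k\le L$. Here $A_0^kx\le x$ and $A_0^Lx<1/(L\lambda)\le r$. This proves part 3. ∎

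*Remark.* Explicitly,
$$Z=\bigsqcup_{n\ge0}\mathcal F^n\{(x,y)\in\Sigma:\ x<r,\ F^kx\in[r,1/r]\text{ for }1\le k\le n\}.$$
Each term is a finite union of rectangles. So (1) presents Ω as a union of explicit rectangles. By Lemma 6, truncating at depth $n$ loses measure $O(\kappa^n)$.

For $0<x\le1/r$, with $x$ different from the $z_j$, and $\xi=(x,y)$, define
$$\mathcal G\xi=\begin{cases}\mathcal F\xi,&Fx\le1/r,\\ \iota\mathcal F\xi,&Fx>1/r.\end{cases}$$
Let $Gx\in(0,1/r]$ be the first coordinate of $\mathcal G\xi$.

For $\xi\in Z$, Lemma 7 shows that $\mathcal G\xi$ is the unique element of $\{\mathcal F\xi,\iota\mathcal F\xi\}$ in $Z$. So $\mathcal G|_Z$ is a copy of the map induced by $\mathcal F$ on $\Sigma/\iota$. In particular, **$\mathcal G$ is a μ-preserving bijection of $Z$.**

## 3. Proof of Theorem 1

### 3.1. Bijectivity

The recurrence for $B_i$ gives
$$V_1x=1/x-\lambda,\qquad V_{i+1}x=-1/V_ix-\lambda .\tag{2}$$
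On $(z_{i-1},\infty)$ the map $V_i$ decreases from $+\infty$ to $-1/z_i$. Also $z_{i-1}<c_i<z_i$, $V_i(c_i)=r$ and $V_i(z_i)=0$.

For $0<x\le1/r$, with $x$ different from the $z_j$, put
$$m(x)=\#\{i:x>c_i\}=j(x)+\mathbf 1_{\{Fx>1/r\}} .$$
Since $c_{q-1}=\lambda+1/r$, we have $m\le q-2$.

**Lemma 8.** *For every such $x$ and every $\xi=(x,y)\in\Sigma$,*
$$\mathcal T^i\xi=\widehat V_i\xi\quad(1\le i\le m(x)),\qquad \mathcal T^{m(x)+1}\xi=\mathcal T\mathcal G\xi .$$

*Proof.* Write $m=m(x)$ and $j=j(x)$. If $m\ge1$, then $c_1<x\le1/r$, so $V_1x\in I$. If $1\le i<m$, then $x>c_{i+1}>z_i$, so $V_ix<0$ and $V_{i+1}x<r$. Moreover,
$$V_{i+1}x-V_ix=|V_ix|+|V_ix|^{-1}-\lambda>0.$$
By induction, $V_1x,\dots,V_mx$ all lie in $I$, and (2) gives the first assertion.

If $Fx>1/r$, then $m=j+1$ and $\mathcal T^m\xi=\widehat V_{j+1}\xi=\iota\mathcal F\xi=\mathcal G\xi$. This gives the second assertion in that case.

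Otherwise $m=j$ and $\mathcal G\xi=\mathcal F\xi$. Call two points equivalent if they differ by the lift of a translation in $\lambda\mathbb Z$. Then $\mathcal T\mathcal G\xi$ is equivalent to $\iota\mathcal F\xi=\widehat V_{j+1}\xi$. So is $\mathcal T^{j+1}\xi$, by (2) and because $V_jx<0$ when $j\ge1$. Equivalent points with first coordinates in $I$ are equal. ∎

The $i$-th piece of (1) lies in the strip $z_{i-1}<y<z_i$, so the pieces are disjoint. Hence $(\xi,i)\mapsto\widehat V_i\xi$ is a measure-preserving bijection onto Ω from the tower
$$\{(\xi,i):\xi\in D,\ 1\le i\le m(\xi)\},\qquad D=Z\cap\{x>c_1\}.$$

On $Z\setminus D$ we have $m=0$, and $\mathcal G$ decreases $1/x$ by λ and increases $y$ by λ. As both quantities stay positive, no forward or backward $\mathcal G$-orbit remains in $Z\setminus D$ forever. So the first return map $\mathcal G_D$ is a μ-preserving bijection of $D$.

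By Lemma 8, $\mathcal T$ sends $(\xi,i)$ to $(\xi,i+1)$ when $i<m(\xi)$. The lemma also gives $\mathcal T=\mathcal T\mathcal G$ on $Z\setminus D$, so $\mathcal T$ sends $(\xi,m(\xi))$ to $(\mathcal G_D\xi,1)$. Thus $\mathcal T|_\Omega$ is the tower map over $\mathcal G_D$, and is a μ-preserving bijection.

We have $\Omega\subset I\times(0,\lambda)$. On the $i$-th piece, if it is non-empty, $x\ge V_i(1/r)>-1/z_i$ and $0<y<z_i$. So $1+xy$ is bounded below on Ω by a positive constant. By Lemma 7(3), the first piece contains $I\times(0,\frac1{(L+1)\lambda})$. Therefore $0<M(r)<\infty$, and the density $f$ of ν lies between two positive constants.

For later use, note that the tower gives
$$M(r)=\int_Zm\,d\mu=\int_Zj\,d\mu+\Phi(r),\tag{3}$$
where
$$\Phi(r)=\mu(Z\cap\{Fx>1/r\})=\mu(Z\setminus\mathcal F^{-1}Z)=\mu(\Omega\cap\{x>0\})\le\lambda r .\tag{4}$$

### 3.2. Expansion and minimality

When $\ell<-1$, the map $T$ contracts part of $I$. To deal with this we change the metric. Let $Q(t)=t^2+\lambda t+1$, which is positive on $\mathbb R$. Since
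$$Q(1/t)=Q(-1/t-\lambda)=Q(t)/t^2,\tag{5}$$
both $t\mapsto1/t$ and $t\mapsto-1/t-\lambda$ preserve $|dt|/Q(t)$.

**Lemma 9.** *There are $c>0$ and $\beta>1$ such that $|(T^n)'|\ge c\beta^n$ on every branch of $T^n$ in $I$.*

*Proof.* Put $t=1/|x|-\lambda$. By (5), the derivative of $T$ in the metric $|dx|/Q(x)$ is
$$|T'x|\,\frac{Q(x)}{Q(Tx)}=\frac{Q(x)}{Q(-|x|)}\cdot\frac{Q(t)}{Q(Tx)} .$$
The first factor is at least $1$. It is bounded away from $1$ when $x>0$ and $d(x)=1$, since then $x>c_1$.

The second factor equals $1$ if $d(x)=1$. If $d(x)\ge2$, then $t\ge Tx+\lambda\ge r$, so
$$Q(t)\ge Q(Tx+\lambda)=Q(Tx)+2\lambda(Tx+\lambda)\ge Q(Tx)+2\lambda r.$$

So $T$ expands the metric uniformly, except on the branch $x<0$, $d(x)=1$, where it is an isometry. On that branch $Tx-x\ge2-\lambda$, so an orbit stays there for a bounded number of consecutive steps. Finally, the metric is equivalent to the Euclidean one on $I$. ∎

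In the coordinate $v=y/(1+xy)$, which is bounded on Ω, the map $\mathcal T$ becomes
$$(x,v)\mapsto\big(Tx,\ |x|(1-xv)\big).$$
So $\mathcal T^n$ multiplies distances in the fibre over $x$ by $1/|(T^n)'x|$, which tends to $0$ uniformly. Two points of Ω whose backward orbits have the same first coordinates must therefore coincide. This identifies $(\Omega,\mathcal T)$ with the inverse limit of $(I,T,\nu)$, that is, with its natural extension.

### 3.3. The weak Bernoulli property

We use the following theorem of Rychlik [Ry]. Let $S$ be an interval map with countably many smooth monotone branches. Suppose that the weight $1/|S'|$, set equal to $0$ off the interiors of the branches, has bounded variation and supremum less than $1$. Then:

- every $L^1$ eigenfunction of the transfer operator with eigenvalue of modulus $1$ has a version of bounded variation;
- if $1$ is the only such eigenvalue and is simple, the partition into branches is weakly Bernoulli for the absolutely continuous invariant probability measure.

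Let $g_n$ be the weight of $T^n$. On a branch with digit $d$, the function $g_1=x^2$ is monotone and $O(d^{-2})$. So $g_1$ has bounded variation, and its suprema over the branches are summable. Applying $g_n=g_1\cdot(g_{n-1}\circ T)$ branch by branch shows that every $g_n$ has bounded variation. By Lemma 9, Rychlik's theorem applies to $S=T^n$ for some $n$.

In particular $f$ has bounded variation. Let $\varphi f$ be an eigenfunction with eigenvalue ζ, where $|\zeta|=1$. As $f$ is bounded below, φ has bounded variation. The normalized transfer operator is the adjoint of the isometry $\varphi\mapsto\varphi\circ S$ of $L^2(\nu)$, so $\varphi\circ S=\bar\zeta\varphi$.

Every interval $(0,\epsilon)$ contains a branch that $S$ maps onto $I$: take $n$ large digits with positive sign. So the essential oscillation of φ on $I$ is at most its essential oscillation on $(0,\epsilon)$. The latter tends to $0$ with ε, by bounded variation. Hence φ is constant and $\zeta=1$.

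Thus the partition into branches of $T^n$ is weakly Bernoulli for $T^n$. Equivalently, the digit partition is weakly Bernoulli for $T$. This partition generates, by Lemma 9. Since ν is ergodic and equivalent to Lebesgue measure, it is the only absolutely continuous invariant probability measure.

*Remark.* The set Ω agrees with the domains of [BKS, DKS]. Indeed, let Ω′ be any set of positive measure on which $v$ is bounded and $\mathcal T$ is bijective. Its normalized measure projects to ν. By §3.2, the mean over Ω′ of a bounded uniformly continuous function $\varphi(x,v)$ is $\lim_n\int\varphi(\mathcal T^n(x,0))\,d\nu$. This does not depend on Ω′, so $\Omega'=\Omega$.

### 3.4. The entropy formula

The digit partition generates, and has finite entropy because $f$ is bounded. So Rohlin's formula $h=\int\log|T'|\,d\nu$ applies [Ro]. By the tower description,
$$h(\alpha)M(r)=\int_Z\log\big|(T^{m(x)})'(Tx)\big|\,d\mu ,$$
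and the integral converges absolutely.

Since $Gx=(V_{j(x)+1}x)^{\pm1}$, equations (2) and (5) give $|G'x|=Q(Gx)/Q(-x)$. Differentiating the identity $T^{m+1}x=TGx$ of Lemma 8, we obtain almost everywhere
$$\log\big|(T^{m})'(Tx)\big|=R(x)+H(Gx)-H(x),$$
where
$$R(x)=\log\frac{Q(x)}{Q(-x)},\qquad H(x)=\log Q(1/x).$$
The function $R$ is $O(x)$ at $0$, so it is integrable on $Z$. Hence so is $H\circ G-H$. Summing the latter along returns to $D$, where $H$ is bounded and μ is finite, gives
$$\int_Z(H\circ G-H)\,d\mu=\int_D(H\circ\mathcal G_D-H)\,d\mu=0 .$$

Now $R(1/x)=R(x)$, and both $Z$ and $\{x<1\}$ are fundamental domains for ι. Therefore
$$h(\alpha)M(r)=\int_0^1R(x)\frac{dx}x=4\sum_{n\text{ odd}}\frac{\cos n\theta}{n^2}=\frac{\pi(\pi-2\theta)}2=\frac{(q-2)\pi^2}{2q}.$$
Here we used $R(x)=4\sum_{n\text{ odd}}x^n\cos(n\theta)/n$ for $0<x<1$, and the Fourier series of $|\theta|$. This proves Theorem 1. ∎

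## 4. Proof of Theorem 2

We write $m$ as the sum of a term independent of $r$, a coboundary, and a non-negative term. Define
$$b(x)=\begin{cases}-1,&x<\omega,\\0,&\omega<x<1/\omega,\\1,&x>1/\omega,\end{cases}\qquad s(x)=\delta(x)+b(Fx).$$
The choice of $b$ comes from comparing the distances from $0$ and from $\infty$ towards $x$ in the Farey graph. The proof does not use this interpretation.

**Lemma 10.** *Apart from finitely many $x$, we have $\operatorname{sgn}s(x)=b(x)$, and $s(x)\ge2$ if and only if $x>1/(\lambda-\omega)$. Also $0<\lambda-\omega<\omega$.*

*Proof.* The function $s$ is integer-valued and satisfies $s(1/x)=-s(x)$. It is non-decreasing: $b\circ F$ is non-decreasing on each branch, and between branches δ rises by $2$ while $b\circ F$ falls by $2$. So it suffices to show that
$$s(x)\le-1\iff x<\omega,\qquad s(x)\le-2\iff x<\lambda-\omega .$$

Let $q=2p$. Then $\delta=0$ on branch $p-1$ and $\delta=-2$ on branch $p-2$. The two thresholds are therefore $A_{p-1}(1)$ and $A_{p-2}(1)$. The first equals $1$, since $B_{p-1}=B_{p+1}$. The second equals $\lambda-1$, since $A_j+1/A_{j+1}=(u_j+u_{j+2})/u_{j+1}=\lambda$.

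Let $q=2p+1$. Then $\delta=-1$ on branch $p-1$, and the thresholds are $A_{p-1}(1/\omega)$ and $A_{p-1}(\omega)$. From $B_p=B_{p+1}$ we get
$$A_{p-1}(t)=1-\frac{2-\lambda}{1+t}.$$
Since $1-\omega^2=(2-\lambda)\omega$, the first threshold is ω. Since $A_{p-1}(t)+A_{p-1}(1/t)=\lambda$, the second is $\lambda-\omega$.

In both cases the second threshold is positive and smaller than the first. ∎

Write $t^+=\max(t,0)$, and put
$$P=\tfrac12\big(q-2-(|s|-1)^+\big).$$
This function is bounded, independent of $r$, and invariant under $x\mapsto1/x$. It vanishes near $0$, where $s=-(q-1)$.

Every integer $s$ satisfies $s=\operatorname{sgn}s+2(s-1)^+-(|s|-1)^+$. Substituting this into $j=\frac12(q-2+s-b\circ F)$ and using Lemma 10 gives
$$j=P+\tfrac12(b-b\circ F)+(s-1)^+ .$$
Now $b(Gx)=-b(Fx)$ if $Fx>1/r$, and $b(Gx)=b(Fx)$ otherwise. Hence
$$m=P+\tfrac12(b-b\circ G)+(s-1)^++\mathbf 1_{\{Fx>1/r\}}\,(1-b\circ F).$$

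The function $b+1$ vanishes near $0$, so it is integrable on $Z$. Thus $b-b\circ G$ has integral zero over $Z$. By Lemma 7(1), $\int_ZP\,d\mu$ equals $M_*:=\int_0^1P\,dx/x$. So (3) becomes
$$M(r)=M_*+\int_Z(s-1)^+d\mu+\int_{Z\cap\{Fx>1/r\}}(1-b\circ F)\,d\mu .\tag{6}$$

Both integrands are non-negative. By Lemma 7, the projection of $\mu|_Z$ is equivalent to Lebesgue measure on $(0,1/r)$.

- By Lemma 10, the first integral vanishes if and only if $r\ge\lambda-\omega$.
- The second integrand is positive exactly where $1/r<Fx<1/\omega$. This set is empty if $r\le\omega$. If $r>\omega$, it contains the interval $A_0(1/r,1/\omega)\subset(0,1)$. So the second integral vanishes if and only if $r\le\omega$.

Thus $M(r)\ge M_*$, with equality exactly on $[\lambda-\omega,\omega]$. This interval contains $\lambda/2$, so Theorem 1 gives the first assertion. The second follows because weakly Bernoulli systems are isomorphic to Bernoulli shifts, which are classified by their entropy [O]. ∎

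*Remark.* Taking $r=1$ in (3) and (6), so that $Z=\{x<1\}$, evaluates the constant. With $J=\lceil q/2\rceil-2$,
$$M_*=-\sum_{j=0}^{J}\log A_j(1/\omega)=\log(B_{J+2}+\omega B_{J+1}).$$
This is $\log\cot(\theta/2)$ for even $q$, and $\log\frac{1+\omega}{2\sin(\theta/2)}$ for odd $q$. These values agree with the normalizing constants of [DKS].

## 5. Proofs of Theorems 3 and 4

### 5.1. An exact difference formula

For $0<t\le1$ let $\tau_t(x)$ be the least $n\ge1$ with $F^nx\notin[t,1/t]$. It is finite almost everywhere by Lemma 6. Put
$$N_t(x)=\sum_{k=0}^{\tau_t(x)-1}\delta(F^kx)+2\cdot\mathbf 1_{\{F^{\tau_t(x)}x>1/t\}},\qquad w_r(x)=\int_{\{y>0\,:\,(x,y)\notin Z_r\}}\frac{dy}{(1+xy)^2}.$$
Fix $a>0$ and an integer $L$ with $L\lambda\ge1/a$. For $r\ge a$, Lemma 7 shows that the complement of $Z_r$ contains $(r,\infty)\times(0,\frac1{L\lambda})$. Hence
$$\frac1{L\lambda+1}\le w_r(x)\le\frac1a\qquad(a\le r<x\le1).\tag{7}$$

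**Proposition 11.** *For $0<r<r'\le1$,*
$$M(r')-M(r)=\int_r^{r'}N_{r'}(x)\,w_r(x)\,dx .$$

*Proof.* Put $Y=Z_r\cap Z_{r'}$ and $W=Z_{r'}\setminus Z_r$. Then
$$Z_{r'}=Y\sqcup W,\qquad Z_r=Y\sqcup\iota W,\qquad \Sigma=Y\sqcup\iota Y\sqcup W\sqcup\iota W .$$
Points of $W$ satisfy $r\le x\le1/r$, so $\mu(W)<\infty$.

Let $\xi\in Z_{r'}$, and let $k\ge0$ be least with $x_{-k}\notin[r',1/r']$. Then $x_{-k}<r'$. Since $[r',1/r']\subset[r,1/r]$, we have $\xi\in Z_r$ if and only if $\mathcal F^{-k}\xi\in Z_r$. Therefore
$$W=\bigsqcup_{k\ge0}\mathcal F^k\big(W_0\cap\{\tau_{r'}>k\}\big),\qquad W_0=\{\xi\notin Z_r:\ r<x<r'\}.\tag{8}$$
So the first term of (3) changes by
$$\int_Wj\,d\mu-\int_{\iota W}j\,d\mu=\int_W\delta\,d\mu=\int_{W_0}\ \sum_{k<\tau_{r'}}\delta\circ F^k\,d\mu .\tag{9}$$

For the second term, write $\langle X,X'\rangle=\mu(X\cap\mathcal F^{-1}X')$. This is unchanged when ι is applied to both sets. By Lemma 7(2), the $\mathcal F$-preimage of a point of $W$ is not in $Z_r$. Hence
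$$\langle Y,W\rangle=\langle\iota W,W\rangle=\langle W,\iota W\rangle=0.$$
Expanding (4) now gives
$$\Phi(r')=\langle Y,\iota Y\rangle+\langle\iota Y,W\rangle+\langle W,\iota Y\rangle,\qquad \Phi(r)=\langle Y,\iota Y\rangle+\langle W,Y\rangle .$$
The mass entering $W$ equals the mass leaving it, so $\langle\iota Y,W\rangle=\langle W,Y\rangle+\langle W,\iota Y\rangle$. Consequently
$$\Phi(r')-\Phi(r)=2\langle W,\iota Y\rangle=2\mu\big(W\cap\{Fx>1/r'\}\big)=2\mu\big(W_0\cap\{F^{\tau_{r'}}x>1/r'\}\big),$$
where the last step uses (8). Add this to (9) and integrate over $y$. ∎

### 5.2. The upper bound in Theorem 4

Let $a\le r<r'\le1$. Then $|N_{r'}|\le q\tau_{r'}\le q\tau_a$. By Proposition 11 and (7),
$$|M(r')-M(r)|\le\frac qa\int_r^{r'}\tau_a(x)\,dx .$$
By Lemma 6, the set $\{x\in[a,1]:\tau_a(x)>n\}$ has Lebesgue measure at most $C\kappa^n$. So $\tau_a$ is integrable, and $M$ is absolutely continuous on $[a,1]$. With $t=r'-r$,
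$$\int_r^{r'}\tau_a\,dx\le\sum_{n\ge0}\min(t,C\kappa^n)\le C't\log(2/t).$$
Since $h$ is a constant multiple of $1/M$, and $M\ge M_*>0$, the same conclusions hold for $h$.

### 5.3. Matching

Let $\mathcal M$ be the set of $r\in(0,1)$ for which there is $n\ge1$ such that $F^nr$ is defined and
$$F^ir\in(r,1/r)\quad(1\le i<n),\qquad F^nr\notin[r,1/r].$$
This set is open.

It also has full measure. Only countably many $r$ have an orbit that hits some $z_j$, or satisfy $F^ir=r^{\pm1}$ for some $i\ge1$. Every other point of $[a,1)\setminus\mathcal M$ lies in the null set $\bigcap_nK_n(a)$.

The integer $n$, the symbols $j(F^ir)$ for $i<n$, and the side on which $F^nr$ exits are locally constant on $\mathcal M$. So they are constant on each component, and so is $N(r):=N_r(r)$.

Fix $r\in\mathcal M$. Iterating Lemma 8 gives
$$T^{\,1+\sum_{i<n}m(G^ix)}\,x=TG^nx\qquad\text{for }x=r\text{ and }x=1/r .$$
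For $i<n$ we have $G^ir=F^ir$ and $G^i(1/r)=1/F^ir$. Exactly one of $F^nr$ and $1/F^nr$ exceeds $1/r$, so $G^nr=G^n(1/r)$. Since $T(1/r)=\ell$, we obtain $T^kr=T^{k'}\ell$ with
$$k=1+\sum_{i<n}m(F^ir),\qquad k'=\sum_{i<n}m(1/F^ir).$$
These exponents are constant on each component. By the definition of $m$,
$$k-k'=1+\sum_{i<n}\delta(F^ir)\pm1=N(r),$$
where the sign is $+$ if $F^nr>1/r$ and $-$ otherwise.

If $x$ and $r'$ are close to a point $r_0\in\mathcal M$, then $N_{r'}(x)=N(r_0)$. So Proposition 11 and (7) show that, almost everywhere on $\mathcal M\cap[a,1]$,
$$M'(r)=N(r)\,\tilde w(r)\qquad\text{for some }\ \tilde w(r)\in\Big[\frac1{L\lambda+1},\frac1a\Big].\tag{10}$$
Since $M$ is absolutely continuous on $[a,1]$, this proves the monotonicity statements of Theorem 3.

### 5.4. All signs occur, and the modulus is optimal

Write $e$ for the top symbol $q-2$. For $p\ge3$ and $n\ge0$ consider the cylinder
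$$J_{p,n}=[\,0^p\,e\,(0\,e\,e)^n\,0^{p+1}\,]\subset\Big[\frac1{(p+1)\lambda},\frac1{p\lambda}\Big].$$
Let $r\in J_{p,n}$ and $n_0=p+1+3n$. Taking reciprocals exchanges the symbols $0$ and $e$. So for $1\le i<n_0$, the itineraries of both $F^ir$ and $1/F^ir$ begin with fewer than $p$ zeros followed by $e$. Both numbers therefore exceed $r$. The itinerary of $F^{n_0}r$ begins with $0^{p+1}$, so $F^{n_0}r<r$.

Thus $J_{p,n}\subset\mathcal M$, and on this interval
$$N=(q-2)(n+1-p).$$
Taking $n=p-2,\ p-1,\ p$ and letting $p\to\infty$ completes the proof of Theorem 3. ∎

Now fix $p=3$ and let $n\ge3$. The intervals $J_{3,n}$ are disjoint, so their lengths $t_n$ tend to $0$. The matrix of the inverse branch defining $J_{3,n}$ has determinant $1$ and entries at most $C^n$. The length $t_n$ is the reciprocal of the product of its two lower entries. Hence $\log(2/t_n)=O(n)$.

By (10) with $a=1/(4\lambda)$, the increase of $M$ across $J_{3,n}$ is at least
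$$c\,(n-2)\,t_n\ge c'\,t_n\log(2/t_n),$$
with $c,c'>0$ independent of $n$. As $M$ is bounded on $[a,1]$, the decrease of $h$ satisfies a lower bound of the same form. This completes the proof of Theorem 4. ∎

## 6. Proof of Theorem 5

Let
$$\psi(x)=x\int_0^\infty\big(2\cdot\mathbf 1_Z(x,y)-1\big)\frac{dy}{(1+xy)^2}\in[-1,1].$$
The projection of $\mu|_Z$ is $\frac12(1+\psi)\,dx/x$. We have $\psi=1$ on $(0,r)$ and $\psi=-1$ on $(1/r,\infty)$.

**Lemma 12.** *For almost every $x\in[r,1/r]$,*
$$\big|\psi(x)-r(1/x-x)\big|\le\lambda r .$$

*Proof.* The transfer operator of $F$ with respect to $dx/x$ is
$$\mathcal L\varphi(x)=\sum_{j=0}^{q-2}\frac{xA_j'(x)}{A_jx}\,\varphi(A_jx).$$
It is positive, and $\mathcal L1=1$. Since $\mathcal F$ preserves μ, the average of $(2\cdot\mathbf 1_Z-1)\circ\mathcal F^{-1}$ over the fibre above $x$ is $\mathcal L\psi(x)$. So Lemma 7(2) gives $\psi=\mathcal L\psi$ on $K=[r,1/r]$.

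The function $U(x)=1/x-x$ is fixed by $\mathcal L$. Indeed $A_j=u_j/u_{j+1}$ and $A_j'=u_{j+1}^{-2}$, so the sum telescopes:
$$\mathcal LU(x)=x\sum_{j=0}^{q-2}\big(u_j^{-2}-u_{j+1}^{-2}\big)=x(x^{-2}-1)=U(x).$$
(For $q=3$ this corresponds to the elementary solution $1-x^{-2}$ of the three-term equation of Lewis and Zagier [LZ].)

Hence $E=\psi-rU$ satisfies $E=\mathcal LE$ on $K$. For $x\in K$, all the points $A_jx$ lie between $(1/r+\lambda)^{-1}$ and $1/r+\lambda$. On $(1/r,1/r+\lambda]$ we have
$$E(x)=rx-1-r/x\in[-r^2,\lambda r].$$
Since $E(1/x)=-E(x)$, it follows that $|E|\le\lambda r$ at all those points $A_jx$ that lie outside $K$.

So the bounded function $\varphi=\mathbf 1_K\cdot(|E|-\lambda r)^+$ satisfies $\varphi\le\mathbf 1_K\mathcal L\varphi$. Integrating and iterating gives
$$\int\varphi\,\frac{dx}x\le\int_{K_n(r)}\varphi\,\frac{dx}x\qquad\text{for all }n .$$
The right side tends to $0$ by Lemma 6. Thus $\varphi=0$ almost everywhere. ∎

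Let $r\le1/2$, so that $z_1,\dots,z_{q-2}\in[r,1/r]$. By (3), (4) and Lemma 12,
$$\begin{aligned}
M(r)&=\frac12\sum_{i=1}^{q-2}\int_{z_i}^{1/r}(1+\psi)\frac{dx}x+O(r)\\
&=\frac12\sum_{i=1}^{q-2}\int_{z_i}^{1/r}\Big(\frac1x+\frac r{x^2}-r\Big)dx+O\Big(r\log\frac1r\Big)\\
&=\frac12\sum_{i=1}^{q-2}\Big(\log\frac1r-\log z_i-1\Big)+O\Big(r\log\frac1r\Big).
\end{aligned}$$
Since $z_1\cdots z_{q-2}=B_1/B_{q-1}=1$, this gives
$$M(r)=\frac{q-2}2\Big(\log\frac1r-1\Big)+O\Big(r\log\frac1r\Big).$$
Theorem 5 now follows from the entropy formula of Theorem 1. ∎
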